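\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\sN}{\mathsf N}
\newcommand{\arm}{\mathsf a}
\newcommand{\leg}{\mathsf l}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\inv}{^{-1}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
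\newcommand{\oP}{\overline P}
\newcommand{\oQ}{\overline Q}
\newcommand{\tC}{\widetilde C}
\newcommand{\tzeta}{\widetilde\zeta}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal and symplectic instantons and plane partitions]{Orthogonal and symplectic instanton partition functions and plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K-theoretic Nekrasov partition function of $\SU(N)$ is a sum of explicit products indexed by tuples of partitions.
For the orthogonal and symplectic groups it is given by the integrals of Nekrasov and Shadchin, and it is a long-standing problem to evaluate these in a similar form.
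The formulas previously proposed in arbitrary rank concern the unrefined case $t_1t_2=1$.

We evaluate the integrals for general $t_1,t_2$ and every instanton number.
The partition function of $\USp(r)$ is a sum of products of the usual Nekrasov factors over $2r$-tuples of plane partitions with at most $1,1,2,2,\dots,r,r$ layers.
The formula allows both theta angles and up to $2r+2$ flavours.
We deduce a formula of the same kind for $\SO(N,\rr)$, $N\ge6$, with up to $N-6$ flavours.
Thus the Hilbert series of the instanton moduli spaces of all classical groups are explicit finite sums of products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

For a compact simple Lie group $K$, the K-theoretic Nekrasov partition function collects the torus characters of the coordinate rings of the moduli spaces $\cM^K_n$ of framed $K$-instantons, $n\ge0$.
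When $K=\SU(N)$, localization on the Gieseker resolution turns it into a sum over $N$-tuples of partitions, each term of which is a product over boxes \cite{Nek}\cite{NY2}.
Much of the theory of instanton counting starts from this formula.

No such resolution is available for a general orthogonal or symplectic group.
In these cases Nekrasov and Shadchin \cite{NS} define the partition function by integrals attached to the ADHM construction (see also Mari\~no--Wyllard \cite{MW}).
Their geometric meaning was settled by Choy.
They are the Hilbert series of $\cM^K_n$ for $K=\USp(r)$ and for $K=\SO(N,\rr)$, $N\ge5$ \cite{Ch1}\cite{Ch2}, whereas for $N=3,4$ they are the Hilbert series of larger ADHM schemes \cite{Ch2}\cite{Ch3}.

What remains is to evaluate the integrals.
Their poles are not indexed by partitions.
One meets generalized diagrams with combinatorial weights, and poles attached to no Coulomb parameter; see Hollands--Keller--Song \cite{HKS}, Nakamura--Okazawa--Sugimoto \cite{NOS} and Nakamura \cite{Na}.
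In the unrefined case $t_1t_2=1$ many residues vanish, and Nawata and Zhu \cite{NZ} obtained in that case a closed formula for $\SO(N,\rr)$ and a conjectural one for $\USp(r)$.
For general $t_1,t_2$, the only formulas of this kind for orthogonal or symplectic groups that we know from the literature are in small rank, for instance the one proposed for $\SO(7,\rr)$ in \cite{KKKLP}.
In this paper we evaluate the integrals for general $t_1,t_2$ in arbitrary rank.

\subsection{Main results}\label{subsec: main results}

We first recall the integrals.
Fix $r\ge1$.
Let $t_1,t_2$ be the equivariant parameters of $\cc^2$ and $x_1,\dots,x_r$ those of a maximal torus of $K$.
We put
\[
s:=t_1t_2=t^2,\qquad u_{2a-1}:=tx_a,\qquad u_{2a}:=tx_a\inv,\qquad P(z):=\prod_{\alpha=1}^{2r}(1-u_\alpha z).
\]
For a square matrix $g$ let
\[
\rho(g):=\frac{\det(1-s\Lambda^2g)}{\det(1-t_1S^2g)\det(1-t_2S^2g)},\qquad
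\rho'(g):=\frac{\det(1-sS^2g)}{\det(1-t_1\Lambda^2g)\det(1-t_2\Lambda^2g)}.
\]
The denominators come from the ADHM matrices $B_1,B_2$, and the numerators from the Koszul complex of the moment map.
Let $h(z),m(z)$ be polynomials and $N=2r+\chi$ with $\chi\in\{0,1\}$.
For $|t_1|,|t_2|,|u_\alpha|<1$ the Nekrasov--Shadchin partition functions are the formal series
\begin{align}
Z^{\USp(r)}[h](q)&:=\sum_{k\ge0}q^k\int_{\Or(k,\rr)}\rho(g)\,\frac{\det h(g)}{\det P(g)}\,dg,\label{eq: ZSp}\\
Z^{\SO(N,\rr)}[m](q)&:=\sum_{n\ge0}q^n\int_{\USp(n)}\rho'(g)\,\frac{\det m(g)}{\det P(g)\det(1-tg)^\chi}\,dg.\label{eq: ZSO}
\end{align}
Here $\USp(n)\subset\Un(2n)$, and Haar measures have total mass $1$.
The pure theories are $h=1$ and $m=1$.
Up to a rescaling of $q$, each linear factor $1-m_fz$ of $h$ or $m$ adds one flavour.
Multiplying $h$ by $z$ changes the discrete theta angle of $\USp(r)$ (cf.\ \cite{HKKP}).
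Multiplying $h$ by $z^2$, or $m$ by $z$, has no effect.

Next we describe the sums.
A partition $\lambda$ is identified with the set of boxes $(i,j)$, $1\le j\le\lambda_i$, and $\lambda'$ is its transpose.
For any box $\square=(i,j)$ let $\arm_\lambda(\square):=\lambda_i-j$ and $\leg_\lambda(\square):=\lambda'_j-i$.
The Nekrasov factor is
\[
\sN_{\lambda\mu}(u):=\prod_{\square\in\lambda}\bigl(1-u\,t_1^{\arm_\lambda(\square)+1}t_2^{-\leg_\mu(\square)}\bigr)
\prod_{\square\in\mu}\bigl(1-u\,t_1^{-\arm_\mu(\square)}t_2^{\leg_\lambda(\square)+1}\bigr).
\]
For tuples of partitions $\bla=(\lambda^1,\dots,\lambda^d)$ and $\bmu=(\mu^1,\dots,\mu^{d'})$ with $d,d'\le2r$ we set
\[
\sN(\bla,\bmu):=\prod_{\alpha=1}^{d}\prod_{\beta=1}^{d'}\sN_{\lambda^\alpha\mu^\beta}(u_\alpha/u_\beta).
\]
The \textit{weight} of a box $\square=(i,j)$ in the $\alpha^{\mathrm{th}}$ component is $z_\square:=u_\alpha t_1^{j-1}t_2^{i-1}$.

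\begin{defn}\label{def: pattern}
A \textit{pattern} of rank $r$ is a sequence $\pi=(\bla(1),\dots,\bla(r))$, where $\bla(a)$ is a $2a$-tuple of partitions, such that $\lambda^\alpha(a-1)\subset\lambda^\alpha(a)$ for $\alpha\le2a-2$.
Its \textit{size} $|\pi|$ is the number of boxes of $\bla(r)$.
We put
\[
w(\pi):=\prod_{a=1}^{r-1}\prod_{\square\in\bla(a)}z_\square^2\cdot
\frac{\prod_{a=2}^{r}\sN(\bla(a),\bla(a-1))}{\prod_{a=1}^{r}\sN(\bla(a),\bla(a))}.
\]
\end{defn}

For fixed $\alpha$ the nested partitions $\lambda^\alpha(a)$ are the layers of a plane partition.
So a pattern is a $2r$-tuple of plane partitions with at most $r,r,r-1,r-1,\dots,1,1$ layers, and its size is the total area of the bottom layers.
For fixed $r$ there are $e^{O(\sqrt k)}$ patterns of size $k$.
Let
\[
\Sigma_r[h](q):=\sum_{\pi}q^{|\pi|}\,w(\pi)\prod_{\square\in\bla(r)}z_\square^{-2r}h(z_\square),
\qquad
\Omega(q):=\prod_{i,j\ge0}\frac1{1-qt_1^it_2^j}.
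\]

\begin{thm}\label{th: main}
Let $r\ge1$ and $h=h_0+h_1z+\dots+h_{2r+2}z^{2r+2}$.
Then
\[
Z^{\USp(r)}[h](q)=\Omega(s^{-r}h_0q)\,\Omega(h_{2r+2}q)\,\Sigma_r[h](q).
\]
\end{thm}

The two prefactors do not involve $x_1,\dots,x_r$, and they are absent if $h_0=h_{2r+2}=0$.
For $r=1$ the sum is Nekrasov's sum for $\Un(2)$.
For the orthogonal groups we use the polynomial
\[
f_N(z):=\frac{(1-z^2)(1-t_1z^2)(1-t_2z^2)(1-sz^2)}{(1-tz)^\chi}.
\]

\begin{thm}\label{th: main SO}
Let $N=2r+\chi\ge6$ and $\deg m\le N-6$.
Then with $h:=f_Nm$ we have
\[
Z^{\SO(N,\rr)}[m](q^2)=\Omega(s^{-r}h_0q)\,\Omega(h_{2r+2}q)\,\Sigma_r[h](q).
\]
\end{thm}

Choy's theorems \cite{Ch1}\cite{Ch2} (see also \cite[\S1]{Ch3}) say that for $K=\USp(r)$, and for $K=\SO(N,\rr)$ with $N\ge5$, the coefficient of $q^n$ in $Z^K[1](q)$ is the character $\ch\cc[\cM^K_n]$.
We use them only for the following consequence.

\begin{cor}\label{cor: Hilbert}
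For all $n\ge0$, $r\ge1$ and $N\ge8$,
\[
\ch\cc[\cM^{\USp(r)}_n]=\sum_{|\pi|=n}w(\pi),\qquad
\ch\cc[\cM^{\SO(N,\rr)}_n]=\sum_{|\pi|=2n}w(\pi)\prod_{\square\in\bla(r)}z_\square^{1-2r}f_N(z_\square),
\]
where $\pi$ runs over the patterns of rank $r$, with $r=\lfloor N/2\rfloor$ in the second formula.
\end{cor}

The cases $N=6,7$ are given by Theorem \ref{th: main SO} with $m=1$.
The instanton spaces for $N=3,4,5$ are those of $\USp(1)$, $\USp(1)\times\USp(1)$ and $\USp(2)$.
Together with Nekrasov's formula this covers all classical groups.
We do not obtain a closed formula when the number of flavours exceeds the bounds in the two theorems.

\subsection{Further motivations}\label{subsec: motivation}

The term $w(\pi)$ is a term of the Nekrasov sum of the linear quiver $\Un(2)-\Un(4)-\dots-\Un(2r)$, in which the Coulomb parameters and all couplings but the last take special values.
This quiver has appeared in the study of five-brane webs.
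Bergman and Zafrir \cite{BZ} obtained webs for $\USp(r)$, and for $\SU(2r)$ with an antisymmetric tensor, by splitting an O7-plane into two seven-branes.
Hayashi and Zoccarato \cite{HZ} observed that these webs arise by Higgsing the above quiver.
For $t_1t_2=1$ they derived from the topological vertex a conjectural expression for the pure $\USp(r)$ partition function as a sum over $2r$-tuples of partitions, which was tested up to five instantons in \cite[\S2.2]{NZ}.
Refined vertex computations for related webs are carried out in \cite{CK}.

When $t_1t_2=1$ all layers of each of our plane partitions are forced to coincide, and we obtain a formula of the kind predicted in \cite{HZ}.
We have not compared the two expressions term by term.

\begin{cor}\label{cor: unrefined}
Let $\deg h\le 2r+1$ and $h(0)=0$.
The coefficients of $Z^{\USp(r)}[h]$ are rational functions which can be restricted to $t=1$, and there
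\[
Z^{\USp(r)}[h](q)=\sum_{\lambda^1,\dots,\lambda^{2r}}
\frac{\prod_{\alpha}\prod_{\square\in\lambda^\alpha}q\,z_\square^{-2\lceil\alpha/2\rceil}h(z_\square)}
{\prod_{\lceil\alpha/2\rceil\le\lceil\beta/2\rceil}\sN_{\lambda^\alpha\lambda^\beta}(u_\alpha/u_\beta)}.
\]
\end{cor}

There is also a geometric reason to expect Theorem \ref{th: main}, which is not used in the proof.
Inside $\SL_{2r}$ the symplectic group degenerates to the derived group of the parabolic subgroup with diagonal blocks of size $2$.
This suggests replacing symplectic bundles by iterated extensions of sheaves of rank $2$, for which Gieseker spaces exist.
The denominator in Corollary \ref{cor: unrefined} runs over the matrix entries of this parabolic subgroup.

The passage from $\USp(r)$ to $\SO(N,\rr)$ by eight flavours of special mass is not ours.
It is known in physics as freezing; see Kim--Li--Nawata--Yagi \cite{KLNY} and the references there.
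Finally, two other ways of computing the partition function have been proposed for every simple group: the blowup recursion \cite{KS}, and the monopole formula \cite{CFHM}, which is an infinite sum for each instanton number.

\subsection{From orthogonal to unitary integrals}\label{subsec: strategy}

We do not classify the poles of \eqref{eq: ZSp}.
Instead we replace the integral over $\Or(k,\rr)$, which has about $k/2$ variables, by an integral in $k$ variables of the kind that occurs for unitary gauge groups.
The model is Littlewood's identity, by which the average of a symmetric polynomial over $\Or(k,\rr)$ is its Hall inner product with $\prod_{i\le j}(1-z_iz_j)\inv$.
We construct rational functions $L_k(z_1,\dots,z_k)$ which play the same role for the measure $\rho(g)dg$ (Theorem \ref{th: unitary}).

We have no product formula for $L_k$.
The series $L=\sum L_k$ is defined by a first order equation in a shuffle algebra, and its essential property is the \textit{exchange relation}
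\[
L[1-cz+sz^2]=L[z^2-cz+s]*E
\]
of Proposition \ref{prop: exchange}, where $E$ is the integrand of the unitary ADHM construction.
The relation shows that the apparent poles of $L$ cancel.
It also removes one pair $x_a^{\pm1}$ from the denominator of the integrand at the cost of one factor $E$.
After $r$ steps only unitary integrals are left, and each of them adds a layer to the pattern.

The shuffle algebra and the element $E$ are those of \cite{FHHSY}\cite{Ne1}.
The evaluation of unitary integrals by skew partitions is essentially the action of the shuffle algebra in the fixed point basis \cite{Ne1}, and the coefficients are those of Ext operators \cite{CO}\cite{Ne2} and of nested instantons \cite{BFT}.
We give a direct proof because we also need the residues at the origin.
The new ingredients are the kernel $L$, its exchange relation and Theorem \ref{th: unitary}.
The exchange relation is similar in spirit to Rains' identities for binomial coefficients of type $BC$ \cite{Ra}.

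\subsection{Contents}

In \S\ref{sec: kernel} we define $L$, prove the exchange relation and determine the poles of $L$.
In \S\ref{sec: unitary} we express the integrals over $\Or(k,\rr)$ through $L$.
In \S\ref{sec: skew} we evaluate the unitary integrals.
The results stated above are proved in \S\ref{sec: proofs}.
Appendix \ref{sec: appendix} contains the constant term identity which produces the prefactors.

\section{The kernel $L$ and its exchange relation}\label{sec: kernel}

We recall the shuffle product in \S\ref{subsec: shuffle} and define $L$ in \S\ref{subsec: exchange}.
Its poles are found in \S\ref{subsec: poles}, and its behaviour at $0$ and $\infty$ in \S\ref{subsec: limits}.

In the proofs we assume that
\begin{equation}\label{eq: generic}
\begin{gathered}
t_1,t_2\in(0,1)\text{ are multiplicatively independent},\qquad t>0,\\
x_1^{\pm1},\dots,x_r^{\pm1}\text{ are $2r$ distinct points of the unit circle}.
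\end{gathered}
\end{equation}
This is no loss of generality.
The coefficients of $q^k$ on both sides of our theorems are meromorphic functions of $t_1^{1/2},t_2^{1/2},x_1,\dots,x_r$ on a connected domain, and the parameters \eqref{eq: generic} are dense in a totally real submanifold of maximal dimension.

\subsection{The shuffle product}\label{subsec: shuffle}

Let
\[
M:=(1-t_1)(1-t_2),\qquad \tzeta(z):=\frac{1-sz}{(1-t_1z)(1-t_2z)},\qquad \zeta(z):=(1-z)\tzeta(z),
\]
and $\gamma:=\tzeta(1)=(1-s)/M$.
We have
\begin{equation}\label{eq: zeta}
\zeta(1/sz)=\zeta(z),\qquad \zeta(z)\inv=1+Mz+O(z^2),\qquad \zeta(\infty)=1.
\end{equation}
For symmetric rational functions $A,B$ in $k$ and $l$ variables their shuffle product is
\[
(A*B)(z_1,\dots,z_{k+l}):=\sum_{\substack{I\sqcup J=\{1,\dots,k+l\}\\|I|=k}}A(z_I)B(z_J)\prod_{i\in I,\,j\in J}\zeta(z_i/z_j).
\]
It is associative.
We extend it to series $A=\sum_{k\ge0}A_k$, where $A_k$ has $k$ variables.
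An expression such as $z^m$ or $f(z)$ in a shuffle product denotes a function of one variable.
For a rational function $f(z)$ we put
\[
A[f]:=\sum_kA_k\prod_{i=1}^kf(z_i),\qquad \partial A:=\sum_kA_k\sum_{i=1}^k(z_i\inv-z_i).
\]
Then $A\mapsto A[f]$ is an algebra homomorphism, $\partial$ is a derivation, and the two commute.
Moreover $\partial$ is bijective on functions of $k\ge1$ variables.

Let $\cR_k$ be the ring of Laurent polynomials in $z_1,\dots,z_k$ with the elements $1-t_bz_i/z_j$ $(b=1,2;\ i\ne j)$ inverted.
For a function $A$ of $k$ variables which is regular on the torus $|z_1|=\dots=|z_k|=R$ we write
\[
\langle A\rangle_R:=\frac1{k!}\oint_{|z_i|=R}A\prod_{i=1}^k\frac{dz_i}{2\pi\sqrt{-1}z_i}.
\]
We omit $R$ if $A\in\cR_k$ is homogeneous of degree $0$.
If $\Phi$ is symmetric, $\langle(A*B)\Phi\rangle_R$ is the result of applying $\langle\ \rangle_R$ in $z$ and then in $w$ to $A(z)B(w)\Phi(z,w)\prod\zeta(z_i/w_j)$.

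We often replace a group of integration variables $z$ by $\epsilon z$.
As long as the integrand stays holomorphic in $\epsilon$ the integral does not change, since it is holomorphic in $\epsilon$ and invariant under rotations of $\epsilon$.
We refer to this as \textit{scaling}.

The unitary ADHM integrand is the series $E$ with
\[
E_k:=\gamma^k\prod_{i\ne j}\zeta(z_i/z_j)\in\cR_k.
\]
We define symmetric polynomials $G_m(z_1,\dots,z_k)$ by the expansion at $w=\infty$ of
\begin{equation}\label{eq: G}
G(w):=\prod_{j=1}^k\zeta(z_j/w)\inv=1+\sum_{m\ge1}G_mw^{-m}.
\end{equation}
For $c\in\cc$ let $Q(z):=1-cz+sz^2$ and $\oQ(z):=z^2Q(1/z)=z^2-cz+s$.

\begin{lem}\label{lem: commutation}
$(1)$ For $k,m\ge1$ we have $z^m*E_{k-1}-s^mE_{k-1}*z^m=G_mE_k$.

$(2)$ $M\partial E=E*(z\inv Q)-(z\inv\oQ)*E$.
\end{lem}

\proof
Let $f$ be a Laurent polynomial.
By \eqref{eq: zeta} the residues of $f(w)G(w)dw/w$ at $w=z_i$ and at $w=sz_i$ are
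\[
\gamma\inv f(z_i)\prod_{j\ne i}\zeta(z_j/z_i)\inv\quad\text{and}\quad-\gamma\inv f(sz_i)\prod_{j\ne i}\zeta(z_i/z_j)\inv .
\]
There are no other poles in $\cc^*$.
Multiplying the sum of the residues by $E_k$, we get
\[
f(z)*E_{k-1}-E_{k-1}*f(sz)=E_k\cdot\bigl(\CT_\infty(fG)-\CT_0(fG)\bigr),
\]
where $\CT_\infty,\CT_0$ are the constant terms of the expansions at $w=\infty,0$.
The case $f=z^m$ is (1).

For (2) take $f=z\inv\oQ=z-c+sz\inv$, so that $f(sz)=z\inv Q$.
By \eqref{eq: zeta} we have $\CT_\infty(fG)=-c+M\sum z_i$ and $\CT_0(fG)=-c+M\sum z_i\inv$.
\qed\vskip.3cm

\subsection{The exchange relation}\label{subsec: exchange}

\begin{defn}\label{def: L}
Let $L=\sum_{k\ge0}L_k$ be the unique series with $L_0=1$ and $M\partial L=L*z\inv$.
\end{defn}

Explicitly,
\begin{equation}\label{eq: recursion}
M\sum_{i=1}^k(z_i\inv-z_i)\cdot L_k=\sum_{j=1}^kz_j\inv L_{k-1}(z_1,\dots,\widehat{z_j},\dots,z_k)\prod_{i\ne j}\zeta(z_i/z_j).
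\end{equation}
The first two terms are
\begin{equation}\label{eq: L12}
L_1=\frac1{M(1-z_1^2)},\qquad
L_2=\frac1{M^2(z_1+z_2)(1-z_1z_2)}\left(\frac{z_1\zeta(z_1/z_2)}{1-z_1^2}+\frac{z_2\zeta(z_2/z_1)}{1-z_2^2}\right).
\end{equation}

\begin{prop}\label{prop: exchange}
For every $c\in\cc$ we have $L[Q]=L[\oQ]*E$.
\end{prop}

\proof
Both sides have constant term $1$.
Hence it suffices to show that both solve $M\partial X=X*(z\inv Q)$.
For the left hand side this is Definition \ref{def: L}.
For the right hand side, Lemma \ref{lem: commutation} (2) gives
\[
M\partial(L[\oQ]*E)=L[\oQ]*(z\inv\oQ)*E+L[\oQ]*M\partial E=L[\oQ]*E*(z\inv Q).
\]
\qed\vskip.3cm

\subsection{Poles and residues}\label{subsec: poles}

The recursion \eqref{eq: recursion} produces the denominators $\sum_{i\in I}(z_i\inv-z_i)$ for all nonempty subsets $I$.
Most of them cancel.

\begin{prop}\label{prop: poles}
Let $\Pi_k:=\prod_{1\le i\le j\le k}(1-z_iz_j)$.
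Then $\Pi_kL_k\in\cR_k$.
\end{prop}

\proof
For $k\le2$ this follows from \eqref{eq: L12}, since the expression in parentheses vanishes at $z_2=-z_1$.
Let $k\ge3$.
Proposition \ref{prop: exchange} says
\[
\Bigl(\prod_iQ(z_i)-\prod_i\oQ(z_i)\Bigr)L_k=\sum_{l<k}L_l[\oQ]*E_{k-l},
\]
and by induction the right hand side lies in $\Pi_k\inv\cR_k$.
Suppose that $\Pi_kL_k$ has a pole along an irreducible hypersurface $H\subset(\cc^*)^k$ which is not of the form $z_j=t_bz_i$.
Then at each point of $H$
\[
\prod_i(sz_i+z_i\inv-c)=\prod_i(z_i+sz_i\inv-c)\qquad\text{for all }c\in\cc.
\]
Comparing the roots in $c$, we find a permutation $\sigma$ such that $z_{\sigma(i)}\in\{sz_i,z_i\inv\}$ for all $i$.
Each cycle of $\sigma$ leaves at most one free parameter.
A fixed point leaves none, because $s\neq1$ forces $z_i=\pm1$.
Therefore $\dim H\le k/2<k-1$, which is a contradiction.
\qed\vskip.3cm

By a \textit{block} we mean one of the tuples $(1)$, $(-1)$, $(y,y\inv)$.
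For a block $\beta$ we denote by $\rho(\beta)$ the value of $\rho$ on the corresponding diagonal matrix:
\[
\rho(\pm1)=\frac1M,\qquad \rho(y,y\inv)=\frac{1-s}{M\prod_{b=1,2}(1-t_by^2)(1-t_by^{-2})}.
\]

\begin{prop}\label{prop: residues}
We have the identities of rational functions
\begin{align*}
(1-z_1^2)L_k(z_1,w)\big|_{z_1=\pm1}&=\rho(\pm1)\,L_{k-1}(w)\prod_j\zeta(\pm1/w_j),\\
(1-z_1z_2)L_k(z_1,z_2,w)\big|_{z_1=y,\,z_2=y\inv}&=\rho(y,y\inv)\,L_{k-2}(w)\prod_j\zeta(y/w_j)\zeta(y\inv/w_j).
\end{align*}
\end{prop}

\proof
We use induction on the number $l$ of the variables $w$.
For $l=0$ the assertions follow from \eqref{eq: L12} and the identity
\[
y\,\tzeta(y^2)+y\inv\tzeta(y^{-2})=\frac{(y+y\inv)(1-s)M}{\prod_{b=1,2}(1-t_by^2)(1-t_by^{-2})},
\]
which is checked by clearing denominators.

Let $l\ge1$, and let $\beta$ be the block in question.
Multiply \eqref{eq: recursion} by $1-z_1^2$ (resp.\ $1-z_1z_2$) and restrict.
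The sum $\sum(z_i\inv-z_i)$ becomes $\sum(w_j\inv-w_j)$.
On the right hand side, a term in which the omitted variable belongs to the block has no pole along our divisor, so it disappears.
By induction the other terms add up to
\[
\rho(\beta)\,(L_{l-1}*z\inv)(w)\prod_j\prod_{v\in\beta}\zeta(v/w_j).
\]
Since $L_{l-1}*z\inv=M\partial L_l$, we are done.
\qed\vskip.3cm

\subsection{Limits at zero and infinity}\label{subsec: limits}

\begin{lem}\label{lem: limits}
The limits
\[
L^0_k(z):=\lim_{\epsilon\to0}L_k(\epsilon z),\qquad L^\infty_k(z):=\lim_{\epsilon\to\infty}L_k(\epsilon z)\prod_i(\epsilon z_i)^2
\]
exist uniformly on the torus $|z_i|=1$, and are homogeneous elements of $\cR_k$ of degree $0$.
They satisfy
\[
\sum_kq^k\langle L^0_k\rangle=\Omega(q),\qquad\sum_kq^k\langle L^\infty_k\rangle=\Omega(q)\inv.
\]
\end{lem}

\proof
For generic $z$, induction using \eqref{eq: recursion} gives $L_k(\epsilon z)=O(1)$ as $\epsilon\to0$ and $L_k(\epsilon z)=O(\epsilon^{-2k})$ as $\epsilon\to\infty$.
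By Proposition \ref{prop: poles}, $\Pi_kL_k$ is a finite sum of homogeneous elements of $\cR_k$, and these estimates show that their degrees lie between $0$ and $\deg\Pi_k-2k$.
The lowest term of $\Pi_k$ is $1$ and its highest term is a monomial.
As the elements of $\cR_k$ are regular on the torus, the first assertion follows.

Passing to the two limits in Proposition \ref{prop: exchange}, we obtain
\[
L^0=L^0[s]*E,\qquad L^\infty[s]=L^\infty*E.
\]
If $A\in\cR_k$ and $B\in\cR_l$ are homogeneous of degree $0$, then $\langle A*B\rangle=\langle A\rangle\langle B\rangle$, as one sees by scaling the variables of $A$ to $0$.
Let $F_0(q),F_\infty(q)$ be the two generating series in the statement.
By Lemma \ref{lem: constant term},
\[
F_0(q)=F_0(sq)\frac{\Omega(q)}{\Omega(sq)},\qquad F_\infty(sq)=F_\infty(q)\frac{\Omega(q)}{\Omega(sq)}.
\]
Thus $F_0/\Omega$ and $F_\infty\Omega$ are invariant under $q\mapsto sq$, and so they are equal to their constant term $1$.
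\qed\vskip.3cm

\section{Integrals over the orthogonal group}\label{sec: unitary}

In \S\ref{subsec: crossing} we show that the measure $\rho(g)dg$ on the orthogonal groups consists of the residues of $L$ on the unit torus.
In \S\ref{subsec: application} we apply this to the partition function.

Let $\theta:=\max(t_1,t_2)$.
We fix radii $R_-,R_+$ with
\begin{equation}\label{eq: radii}
\sqrt\theta<R_-<1,\qquad R_-\inv<R_+<R_-/\theta.
\end{equation}
No factor $1-t_bz_i/z_j$ vanishes when all variables lie in the annulus $R_-\le|z|\le R_+$.
Note also that $|u_\alpha|=t<R_-$.

\subsection{Crossing the unit torus}\label{subsec: crossing}

Let $\varepsilon\subset\{1,-1\}$ and $p\ge0$.
Let $g=g_{\varepsilon}(y)$ be the diagonal matrix formed by the blocks $(y_i,y_i\inv)$, $1\le i\le p$, and $(e)$, $e\in\varepsilon$.
Weyl's integration formulas for the two components of $\Or(l,\rr)$ can be written together as
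\begin{equation}\label{eq: Weyl}
\int_{\Or(l,\rr)}F(g)\,dg=\sum_{\substack{\varepsilon,\,p\\2p+|\varepsilon|=l}}\frac1{2^{p+|\varepsilon|}\,p!}
\oint_{|y_i|=1}F(g_\varepsilon(y))\prod_{\{\beta,\beta'\}}\prod_{\substack{v\in\beta\\ v'\in\beta'}}(1-vv')\prod_{i=1}^p\frac{dy_i}{2\pi\sqrt{-1}y_i}.
\end{equation}
Here $F$ is a symmetric function of the eigenvalues, and $\{\beta,\beta'\}$ runs over the unordered pairs of distinct blocks of $g$.
From the definition of $\rho$ we also have
\begin{equation}\label{eq: rho blocks}
\rho(g)=\prod_\beta\rho(\beta)\prod_{\{\beta,\beta'\}}\prod_{v\in\beta,\,v'\in\beta'}\tzeta(vv').
\end{equation}

\begin{thm}\label{th: unitary}
Let $\Phi(z_1,\dots,z_k)$ be symmetric and holomorphic in a neighbourhood of $\{R_-\le|z_i|\le R_+\}$.
Then
\[
\langle L_k\Phi\rangle_{R_-}=\sum_{l=0}^k\int_{\Or(l,\rr)}\rho(g)\,
\Bigl\langle L_{k-l}(w)\,\Phi(g,w)\prod_{j=1}^{k-l}\det\zeta(g/w_j)\Bigr\rangle_{R_+}dg,
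\]
where $\Phi(g,w)$ is the value of $\Phi$ at the eigenvalues of $g$ and $w_1,\dots,w_{k-l}$.
\end{thm}

\proof
We move the contours of $z_1,\dots,z_k$ from radius $R_-$ to radius $R_+$, in this order.
By Proposition \ref{prop: poles} and \eqref{eq: radii}, the variable $z_i$ can meet only the poles $z_i=\pm1$ and $z_i=z_j\inv$, where $z_j$ is still on the inner circle.
Indeed if $z_j$ is on the outer circle, then $|z_j\inv|<R_-$.
For almost all values of the other variables these poles are distinct and at most simple.

The inner integral is the outer one minus the residues, and
\[
-\Res_{z_i=\pm1}\frac{dz_i}{z_i(1-z_i^2)}=\frac12,\qquad-\Res_{z_i=z_j\inv}\frac{dz_i}{z_i(1-z_iz_j)}=1.
\]
So by Proposition \ref{prop: residues} a residue term is obtained as follows.
One variable, or a pair of variables, is put equal to a block $\beta$, and $L_k$ is replaced by
\[
c_\beta\,\rho(\beta)\,L_{k-|\beta|}(w)\prod_j\prod_{v\in\beta}\zeta(v/w_j),
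\]
where $w$ denotes the other variables, $c_\beta=\frac12$ if $|\beta|=1$, and $c_\beta=1$ if $|\beta|=2$.
For $\beta=(y,y\inv)$ the new integrand is holomorphic in $R_-\le|y|\le1$ by \eqref{eq: radii}, and we move $y$ to the unit circle.
The product of the factors $\zeta$ is symmetric and holomorphic in $w$ on the annulus.
We absorb it into $\Phi$ and continue with the variables which are still on the inner circle.

At the end, $l$ variables have been grouped into blocks and the other $k-l$ lie on the outer circle.
Blocks are stable under inversion, so two blocks $\beta,\beta'$ interact by the factor
\[
\prod_{v\in\beta,\,v'\in\beta'}\zeta(v/v')=\prod_{v\in\beta,\,v'\in\beta'}(1-vv')\,\tzeta(vv').
\]
In particular a term vanishes if $(1)$ or $(-1)$ occurs twice.
The surviving terms are thus described by $(\varepsilon,p)$ with $2p+|\varepsilon|=l$.
Each $(\varepsilon,p)$ arises from $k!/((k-l)!\,2^pp!)$ groupings of the variables, and $\prod c_\beta=2^{-|\varepsilon|}$.
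After division by $k!$, the formulas \eqref{eq: Weyl} and \eqref{eq: rho blocks} identify the sum with the right hand side of the theorem.
\qed\vskip.3cm

\subsection{Application to the partition function}\label{subsec: application}

Let $\oP(z):=z^{2r}P(1/z)=\prod_\alpha(z-u_\alpha)$.

\begin{cor}\label{cor: unitary}
If $\deg h\le2r+2$, then
\[
Z^{\USp(r)}[h](q)=\Omega(h_{2r+2}q)\sum_kq^k\bigl\langle L_k[h/\oP]\bigr\rangle_{R_-}.
\]
\end{cor}

\proof
Apply Theorem \ref{th: unitary} to $\Phi=\prod_ih(z_i)/\oP(z_i)$.
For an orthogonal matrix $g$ we have $\det\oP(g)=\det P(g)$.
In the outer integral we scale $w$ to infinity.
No pole is met, $\zeta(g/w_j)$ tends to $1$, and $w_j^{-2}h(w_j)/\oP(w_j)$ tends to $h_{2r+2}$.
Hence the outer integral is
\[
\frac{\det h(g)}{\det P(g)}\,h_{2r+2}^{k-l}\,\langle L^\infty_{k-l}\rangle.
\]
The assertion follows from Lemma \ref{lem: limits}.
\qed\vskip.3cm

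\section{Unitary integrals and skew partitions}\label{sec: skew}

In this section we fix $1\le d\le2r$, and $\bla,\bmu,\bnu$ denote $d$-tuples of partitions.
In \S\ref{subsec: coefficients} we show that certain ratios of Nekrasov factors satisfy the relation of Lemma \ref{lem: commutation} (1).
In \S\ref{subsec: evaluation} we conclude that they are the residues of $E$.

\subsection{Ratios of Nekrasov factors}\label{subsec: coefficients}

By a \textit{character} we mean a finite formal sum $X=\sum n_vv$ of elements $v\in\cc^*$ with integer multiplicities.
We put $X^*:=\sum n_vv\inv$.
If $n_1=0$ we put $\Exp[X]:=\prod(1-v)^{-n_v}$.
Within a character, $M$ stands for $1-t_1-t_2+s$.
Thus $\zeta(z)=\Exp[-Mz]$ and $\gamma=\Exp[1-M]$.

Let $U=U_d:=u_1+\dots+u_d$ and $V_\bla:=\sum_{\square\in\bla}z_\square$.
We recall the standard arm-leg formula (see the proof of \cite[Theorem 2.11]{NY1}): for a $d$-tuple $\bla$ and a $d'$-tuple $\bmu$, the Nekrasov factor $\sN(\bla,\bmu)$ is the product of $1-v$ over the terms $v$ of the character
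\begin{equation}\label{eq: Ext}
U_dV_\bmu^*+sV_\bla U_{d'}^*-MV_\bla V_\bmu^*.
\end{equation}

Let $\bmu\subset\bla$.
By \eqref{eq: generic} distinct boxes have distinct weights, and $\sN(\bla,\bmu)\ne0$.
For the latter, note that in each factor of $\sN_{\lambda^\alpha\mu^\alpha}(1)$ one of the two exponents is positive, and that $u_\alpha/u_\beta$ is not a positive real number for $\alpha\ne\beta$.
Hence we can define
\begin{equation}\label{eq: C}
C_{\bla/\bmu}:=\frac{\sN(\bla,\bmu)}{\sN(\bla,\bla)}=\Exp\bigl[(U-MV_\bla)(V_\bla-V_\bmu)^*\bigr],
\end{equation}
and $1$ has multiplicity $0$ in the character on the right.
We denote by $z_{\bla/\bmu}$ the collection of weights of the boxes of $\bla$ which are not in $\bmu$.

Let $\Add(\bmu)$ and $\Rem(\bmu)$ be the sets of addable and removable boxes.
Summing row by row gives
\begin{equation}\label{eq: corners}
U-MV_\bmu=\sum_{\square\in\Add(\bmu)}z_\square-s\sum_{\square\in\Rem(\bmu)}z_\square .
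\end{equation}
Therefore
\begin{equation}\label{eq: Y}
Y_\bmu(z):=\frac{\prod_{\square\in\bmu}\zeta(z_\square/z)}{\prod_{\alpha\le d}(z-u_\alpha)}
=z^{-d}\,\Exp[(U-MV_\bmu)/z]
=\frac{\prod_{\square\in\Rem(\bmu)}(z-sz_\square)}{\prod_{\square\in\Add(\bmu)}(z-z_\square)}.
\end{equation}
The value $Y_\bmu(0)=\prod_{\alpha\le d}(-u_\alpha)\inv$ does not depend on $\bmu$, and we denote it by $\kappa_d$.
By \eqref{eq: C}, for $\square\in\Add(\bmu)$ we have
\begin{equation}\label{eq: one box}
\Res_{z=z_\square}Y_\bmu(z)\frac{dz}z=z_\square^{-d}\,\Exp[(U-MV_\bmu)/z_\square-1]=\gamma\inv z_\square^{-d}\,C_{(\bmu+\square)/\bmu}.
\end{equation}

\begin{lem}\label{lem: Pieri}
For $\bmu\subset\bla$ and $m\ge1$,
\begin{multline*}
\sum_{\square\in\Add(\bmu)\cap\bla}z_\square^m\,C_{(\bmu+\square)/\bmu}\,C_{\bla/(\bmu+\square)}
-\sum_{\square\in\Rem(\bla)\setminus\bmu}(sz_\square)^m\,C_{(\bla-\square)/\bmu}\,C_{\bla/(\bla-\square)}\\
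=\gamma\,G_m(z_{\bla/\bmu})\,C_{\bla/\bmu}.
\end{multline*}
\end{lem}

\proof
Let $D:=V_\bla-V_\bmu$.
By \eqref{eq: zeta}, the function \eqref{eq: G} at the point $z_{\bla/\bmu}$ is
\[
G(w)=\Exp[MD/w]=\Exp[MD^*w/s]=Y_\bmu(w)/Y_\bla(w).
\]
A box of $\Add(\bmu)$ outside $\bla$ belongs to $\Add(\bla)$, and a box of $\Rem(\bla)$ inside $\bmu$ belongs to $\Rem(\bmu)$.
So by \eqref{eq: Y} the poles of $G$ are among the points $z_\square$, $\square\in\Add(\bmu)\cap\bla$, and $sz_\square$, $\square\in\Rem(\bla)\setminus\bmu$.
These points are distinct.
For, if $(i+1,j+1)$ is addable to $\mu^\alpha$, then $(i,j+1)\in\mu^\alpha\subset\lambda^\alpha$, and $(i,j)$ is not removable from $\lambda^\alpha$.

For $\bmu\subset\bnu\subset\bla$, the formula \eqref{eq: C} gives
\[
C_{\bnu/\bmu}C_{\bla/\bnu}/C_{\bla/\bmu}=\Exp\bigl[M(V_\bla-V_\bnu)(V_\bnu-V_\bmu)^*\bigr],
\]
and $1$ has multiplicity $0$ in this character.
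For $\bnu=\bmu+\square$ the character is $(MD/z_\square-1)+(1-M)$.
Hence $G$ has a simple pole at $z_\square$, and the ratio is $\gamma\Res_{w=z_\square}G\,dw/w$.
For $\bnu=\bla-\square$ the character is $(MD^*z_\square-1)+(1-M)$.
Hence $G$ has a simple pole at $sz_\square$, and the ratio is $-\gamma\Res_{w=sz_\square}G\,dw/w$.
The lemma is now the residue theorem for $w^mG(w)dw/w$.
\qed\vskip.3cm

\subsection{Evaluation of the unitary integral}\label{subsec: evaluation}

Let $\tC_{\bla/\bmu}:=C_{\bla/\bmu}\prod_{\square\in\bla\setminus\bmu}z_\square^{-d}$.
We write $0^l$ for $l$ arguments equal to $0$.

\begin{prop}\label{prop: skew}
Let $\Phi(z_1,\dots,z_k)$ be symmetric and holomorphic in a neighbourhood of the polydisc $\{|z_i|\le R_-\}$.
Then
\[
\bigl\langle E_k[Y_\bmu]\,\Phi\bigr\rangle_{R_-}=\sum_{l=0}^k\kappa_d^l\,\langle E_l\rangle\sum_{\substack{\bla\supset\bmu\\|\bla|-|\bmu|=k-l}}\tC_{\bla/\bmu}\,\Phi(z_{\bla/\bmu},0^l).
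\]
\end{prop}

\proof
We use induction on $k$, for all $\bmu$ at once.
The case $k=0$ is trivial.
All weights of boxes lie in $|z|<R_-$.
Thus both sides are continuous in $\Phi$ for uniform convergence on the polydisc, and we may assume that $\Phi$ is a polynomial.

Suppose first that $\Phi=G_m\Psi$, where $m\ge1$ and $\Psi$ is a symmetric polynomial.
By Lemma \ref{lem: commutation} (1) the left hand side is $I_1-s^mI_2$, where
\[
I_1:=\bigl\langle(z^m*E_{k-1})[Y_\bmu]\Psi\bigr\rangle_{R_-},\qquad I_2:=\bigl\langle(E_{k-1}*z^m)[Y_\bmu]\Psi\bigr\rangle_{R_-}.
\]
Let $z$ be the single variable and $w$ the variables of $E_{k-1}$.

In $I_1$ we integrate over $z$ first.
The factors $\zeta(z/w_j)$ are holomorphic in $|z|\le R_-$, and there is no pole at $z=0$ as $m\ge1$.
So the poles are $z=z_\square$, $\square\in\Add(\bmu)$.
Since $Y_\bmu(w_j)\zeta(z_\square/w_j)=Y_{\bmu+\square}(w_j)$, the formula \eqref{eq: one box} and the induction hypothesis give
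\[
I_1=\gamma\inv\sum_{l<k}\kappa_d^l\langle E_l\rangle\sum_{\bla}\Psi(z_{\bla/\bmu},0^l)\sum_{\square\in\Add(\bmu)\cap\bla}z_\square^m\,\tC_{(\bmu+\square)/\bmu}\tC_{\bla/(\bmu+\square)},
\]
where $\bla\supset\bmu$ and $|\bla|-|\bmu|=k-l$.

In $I_2$ we first apply the induction hypothesis to $\Psi(w,z)\prod_j\zeta(w_j/z)$ as a function of $w$.
At $w=(z_{\bnu/\bmu},0^l)$ the product $Y_\bmu(z)\prod_j\zeta(w_j/z)$ becomes $Y_\bnu(z)$.
Integration over $z$ then adds a box to $\bnu$, and
\[
I_2=\gamma\inv\sum_{l<k}\kappa_d^l\langle E_l\rangle\sum_{\bla}\Psi(z_{\bla/\bmu},0^l)\sum_{\square\in\Rem(\bla)\setminus\bmu}z_\square^m\,\tC_{(\bla-\square)/\bmu}\tC_{\bla/(\bla-\square)}.
\]
We have $G_m(z_{\bla/\bmu},0^l)=G_m(z_{\bla/\bmu})$ and $G_m(0^k)=0$.
Hence Lemma \ref{lem: Pieri} proves the proposition for $\Phi=G_m\Psi$.

Since $\log G(w)=\sum_{m\ge1}\frac1m(1-t_1^m)(1-t_2^m)w^{-m}\sum_iz_i^m$, the $G_m$ generate the ideal of symmetric polynomials vanishing at the origin.
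It remains to check the proposition for a single $\Phi$ with $\Phi(0)\ne0$.
We take $\Phi=\prod_i\varphi(z_i)$, where $\varphi(z):=\prod_{\square\in\Add(\bmu)}(z-z_\square)$.
Then $\varphi Y_\bmu$ is a polynomial, and scaling to $0$ shows that the left hand side is $(\kappa_d\varphi(0))^k\langle E_k\rangle$.
On the right hand side only $\bla=\bmu$ contributes, since any larger $\bla$ contains a box of $\Add(\bmu)$.
This term has the same value.
\qed\vskip.3cm

\section{Evaluation of the Nekrasov--Shadchin integrals: the proofs of the main results}\label{sec: proofs}

We treat the symplectic groups in \S\ref{subsec: proof Sp} and the orthogonal groups in \S\ref{subsec: proof SO}.
The two corollaries are deduced in \S\ref{subsec: proof cor}.

\subsection{Proof of Theorem \ref{th: main}}\label{subsec: proof Sp}

Let $P_a(z):=(1-u_{2a-1}z)(1-u_{2a}z)$ and $\oP_a(z):=(z-u_{2a-1})(z-u_{2a})$.
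As $u_{2a-1}u_{2a}=s$, these are the polynomials $Q,\oQ$ for $c=u_{2a-1}+u_{2a}$.
We put
\[
\psi_a:=\frac{h}{\oP_1\cdots\oP_a\,P_{a+1}\cdots P_r}\quad(0\le a\le r),\qquad
\phi_a:=\frac{\psi_a}{P_a}=\frac{\psi_{a-1}}{\oP_a}\quad(1\le a\le r).
\]
Proposition \ref{prop: exchange} gives $L[\psi_a]=L[\psi_{a-1}]*E[\phi_a]$.
Therefore
\begin{equation}\label{eq: factorization}
L[h/\oP]=L[h/P]*E[\phi_1]*E[\phi_2]*\cdots*E[\phi_r].
\end{equation}
By Corollary \ref{cor: unitary} we need to integrate \eqref{eq: factorization} over the tori of radius $R_-$, with a factor $q$ for each variable.
There are $r+1$ groups of variables, and we integrate them from left to right.
A variable $z$ is coupled to a variable $w$ of a later group by $\zeta(z/w)$.
This factor is holomorphic in $|z|\le R_-$ and equals $1$ at $z=0$.

The function $h/P$ is holomorphic in $|z|\le R_-$ with value $h_0$ at $0$.
So the variables of $L[h/P]$ can be scaled to $0$.
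They decouple from the other variables, and by Lemma \ref{lem: limits} they contribute the factor $\Omega(h_0q)$.

Suppose that each variable of $E[\phi_1],\dots,E[\phi_{a-1}]$ has been evaluated either at $0$ or at the weight of a box, and that these boxes form a $(2a-2)$-tuple $\bla(a-1)$.
Here $\bla(0)$ is the empty tuple.
Let $\bmu(a):=(\bla(a-1),\emptyset,\emptyset)$.
By \eqref{eq: Y} with $d=2a$,
\[
\phi_a(z)\prod_{\square\in\bla(a-1)}\zeta(z_\square/z)=Y_{\bmu(a)}(z)\,\frac{h(z)}{P_a(z)\cdots P_r(z)}.
\]
Thus Proposition \ref{prop: skew} applies to the variables of $E[\phi_a]$, with $\kappa_{2a}=s^{-a}$.
It produces a sum over $\bla(a)\supset\bmu(a)$.
The variables evaluated at $0$ decouple, and by Lemma \ref{lem: constant term} they contribute
\[
\sum_l(s^{-a}h_0q)^l\langle E_l\rangle=\Omega(s^{-a}h_0q)/\Omega(s^{1-a}h_0q).
\]

After the last step the scalar factors multiply to $\Omega(s^{-r}h_0q)$, and what is left is a sum over patterns.
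The term of $\pi$ is
\[
q^{|\pi|}\prod_{a=1}^r\Biggl(\frac{\sN(\bla(a),\bmu(a))}{\sN(\bla(a),\bla(a))}
\prod_{\square\in\bla(a)\setminus\bmu(a)}\frac{z_\square^{-2a}h(z_\square)}{P_a(z_\square)\cdots P_r(z_\square)}\Biggr).
\]
By \eqref{eq: Ext} and $s/u_{2a-1}=u_{2a}$ we have
\[
\sN(\bla(a),\bmu(a))=\sN(\bla(a),\bla(a-1))\prod_{\square\in\bla(a)}P_a(z_\square).
\]
A box which first appears in $\bla(a)$ belongs exactly to $\bla(a),\dots,\bla(r)$.
Hence all the factors $P_b(z_\square)$ cancel.
For the same reason, writing $z_\square^{-2a}=z_\square^{-2r}z_\square^{2(r-a)}$ produces the monomial in $w(\pi)$.
The sum is therefore $\Sigma_r[h](q)$, and Theorem \ref{th: main} is proved.
\qed

\subsection{Proof of Theorem \ref{th: main SO}}\label{subsec: proof SO}

The eigenvalues of $S^2g$ are those of $\Lambda^2g$ together with those of $g^2$.
Thus for any square matrix $g$
\[
\rho'(g)=\rho(g)\det\bigl((1-t_1g^2)(1-t_2g^2)(1-sg^2)\bigr).
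\]
Let $F$ be a symmetric function of the eigenvalues, and apply \eqref{eq: Weyl} to $F(g)\det(1-g^2)$.
The terms with $\varepsilon\ne\emptyset$ vanish.
In the term with $\varepsilon=\emptyset$ the determinant supplies the factors $(1-y_i^2)(1-y_i^{-2})$ of the long roots of $\USp(p)$, whose Weyl group has order $2^pp!$.
Hence
\[
\int_{\Or(k,\rr)}F(g)\det(1-g^2)\,dg=
\begin{cases}\int_{\USp(n)}F(g)\,dg&\text{if }k=2n,\\0&\text{if $k$ is odd.}\end{cases}
\]
These two identities give $Z^{\SO(N,\rr)}[m](q^2)=Z^{\USp(r)}[f_Nm](q)$.
Since $\deg(f_Nm)\le(8-\chi)+(N-6)=2r+2$, Theorem \ref{th: main} applies.
\qed

\subsection{Proofs of Corollaries \ref{cor: Hilbert} and \ref{cor: unrefined}}\label{subsec: proof cor}

For Corollary \ref{cor: Hilbert} we take $h=z^{2r}$ in Theorem \ref{th: main} and $m=z$ in Theorem \ref{th: main SO}.
These choices give the pure theories.
In both cases $h_0=h_{2r+2}=0$, because $\deg(zf_N)=9-\chi<2r+2$ for $N\ge8$.

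For Corollary \ref{cor: unrefined}, Theorem \ref{th: main} gives $Z^{\USp(r)}[h]=\Sigma_r[h]$.
The denominators $\sN(\bla(a),\bla(a))$ do not vanish identically on $t=1$, since hook lengths are positive.
So we can restrict term by term.
Suppose that $\mu\subsetneq\lambda$.
Let $i$ be the first row with $\lambda_i>\mu_i$, and let $\square:=(i,\lambda_i)$.
Then $\arm_\lambda(\square)=0$ and $\leg_\mu(\square)=-1$, so $\sN_{\lambda\mu}(1)$ is divisible by $1-t_1t_2$.
Therefore only the patterns with $\lambda^\alpha(a)$ independent of $a$ survive.
For such a pattern, $\sN(\bla(a),\bla(a))/\sN(\bla(a),\bla(a-1))$ is the product of the factors $\sN_{\lambda^\alpha\lambda^\beta}(u_\alpha/u_\beta)$ over $\alpha\le2a$ and $\beta\in\{2a-1,2a\}$.
A box of $\lambda^\alpha$ first appears at $a=\lceil\alpha/2\rceil$.
This gives the stated formula.
\qed

\begin{rk}
$(1)$
As an illustration take $r=2$ and $n=1$.
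There are six patterns, and Corollary \ref{cor: Hilbert} reads
\[
M\ch\cc[\cM^{\USp(2)}_1]=\sum_{x=x_1^{\pm1}}\frac{sx^2}{(1-sx^2)(1-x^{-2})P_2(tx)}
+\sum_{\alpha=1}^4\frac{P_1(u_\alpha)}{\prod_{\beta\ne\alpha}(1-u_\beta/u_\alpha)(1-su_\alpha/u_\beta)}.
\]
Let $W_a:=x_a+x_a\inv$ and $W:=W_1+W_2$.
The first sum is $sS^2W_1+O(s^2)$ and the second is $1+s(W^2-1-W_1W)+O(s^2)$.
The total is $1+sS^2W+O(s^2)$, in agreement with $\cM^{\USp(2)}_1\cong\cc^2\times(\cc^4\setminus0)/\{\pm1\}$.

$(2)$
The denominator of $w(\pi)$ has $(2r+2)|\pi|$ more binomial factors than the numerator.
It follows that each term in Corollary \ref{cor: Hilbert} has a pole of order exactly $\dim\cM^K_n$ when all parameters tend to $1$ along a generic one-parameter subgroup.
So the four-dimensional partition function, which is the leading coefficient of this pole, is obtained term by term.
\end{rk}

\appendix

\section{Constant term of $E_k$}\label{sec: appendix}

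The following identity is known; it is the case $\mathfrak{gl}_k$ of the constant term identity in \cite{BFPRW}.
We include a short derivation from the theory of Hall--Littlewood polynomials.

\begin{lem}\label{lem: constant term}
$\sum_{k\ge0}q^k\langle E_k\rangle=\Omega(q)/\Omega(sq)$.
\end{lem}

\proof
We write
\[
E_k=\Delta_k\prod_{i,j=1}^k\frac{1-t_1t_2z_i/z_j}{1-t_2z_i/z_j},\qquad
\Delta_k:=\frac1{(1-t_1)^k}\prod_{i\ne j}\frac{1-z_i/z_j}{1-t_1z_i/z_j}.
\]
Let $\mathsf P_\lambda,\mathsf Q_\lambda$ be the Hall--Littlewood polynomials with parameter $t_1$, and $\ell(\lambda)$ the number of rows of $\lambda$.
Their Cauchy identity and their norm formula on the torus \cite[Chap.\ III \S4, Chap.\ VI \S9]{Mac} are
\[
\prod_{i,j=1}^k\frac{1-t_1t_2z_i/z_j}{1-t_2z_i/z_j}=\sum_{\ell(\lambda)\le k}t_2^{|\lambda|}\mathsf P_\lambda(z)\mathsf Q_\lambda(z\inv),\qquad
\bigl\langle\Delta_k\mathsf P_\lambda(z)\mathsf Q_\lambda(z\inv)\bigr\rangle=\prod_{i=1}^{k-\ell(\lambda)}\frac1{1-t_1^i}.
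\]
The series converges uniformly on the torus.
Hence
\[
\sum_kq^k\langle E_k\rangle=\sum_\lambda q^{\ell(\lambda)}t_2^{|\lambda|}\sum_{l\ge0}\frac{q^l}{(1-t_1)\cdots(1-t_1^l)}
=\prod_{j\ge1}\frac1{1-qt_2^j}\prod_{i\ge0}\frac1{1-qt_1^i},
\]
which is $\Omega(q)/\Omega(sq)$.
\qed

\end{document}
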